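\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\brho}{\overline{\rho}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The generalized Fermat equation \texorpdfstring{$-5x^2+y^5=z^{2p}$}{-5x2+y5=z2p} via a rational Frey curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fermat equations, modular method, Frey elliptic curves}
\subjclass[2020]{Primary 11D41, Secondary 11G05}

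\begin{abstract}
Cazorla Garc\'ia, Koutsianas and Villagra Torcomian showed, using a Frey hyperelliptic curve and Hilbert modular forms, that the equation in the title has no primitive solution with $2\mid x$ and $3\mid y$ when $p\ge7$ is a prime other than $11$. We give a short proof, which also covers $p=11$, using an elliptic curve over $\Q$ and the five classical newforms of level $200$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The generalized Fermat equation}
Since Wiles' proof of Fermat's Last Theorem \cite{Wiles}, modular forms have been the main tool for studying equations $Ax^q+By^r=Cz^p$ with a varying exponent. This paper concerns the family
\begin{equation}\label{eq:main}
    -5x^2+y^5=z^{2p}.
\end{equation}
An integer solution $(a,b,c)$ of \eqref{eq:main} is \textit{primitive} if $\gcd(a,b,c)=1$.

\subsection{The modular method}
Cazorla Garc\'ia, Koutsianas and Villagra Torcomian \cite{CKV} develop Darmon's program \cite{Darmon} for signature $(2,r,p)$, and treat \eqref{eq:main} as an equation of signature $(2,5,p)$. Their Frey variety is the Jacobian of a curve of genus $2$ over $\Q(\sqrt5)$. They establish its modularity, find its conductor with the help of cluster pictures, and prove residual irreducibility. They then eliminate the Hilbert newforms at a level of norm $25600$, in a computation of about $21$ hours. The outcome, \cite[Theorem 1.3]{CKV}, is the case $p\neq11$ of the following result.

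\begin{theorem}\label{thm:main}
For every prime $p\ge7$, equation \eqref{eq:main} has no primitive solution $(a,b,c)$ with $2\mid a$ and $3\mid b$.
\end{theorem}

\subsection{Our contribution}
We prove Theorem \ref{thm:main} by the classical modular method over $\Q$, without the general theory of \cite{CKV}. Apart from reading five numbers from a published table, every calculation is done by hand.

A factorization in $\Z[\sqrt{-5}]$ leads from \eqref{eq:main} to
\[
    w^p+4u^{4p}=5t^2,\qquad t\equiv1\pmod4,\qquad t\equiv-1\pmod3.
\]
The congruence modulo $4$ gives a Frey elliptic curve which arises from a newform of level $200$. The congruence modulo $3$ rules out four of the five newforms, including the one attached to the trivial solution $t=u=w=1$. The fifth is ruled out by counting points over $\F_5$.

The individual tools are known. The factorization appears in \cite[Section 2]{LMT} and \cite[Section 7]{CKV}. For $u=\pm1$ the displayed equation is the one studied in \cite[Section 3]{LMT}, whose authors point out that its trivial solution obstructs the modular method. Our curve is the usual Frey curve of signature $(p,p,2)$; see \cite{BS}. Up to a twist and a $2$-isogeny, it is also Billerey's curve for signature $(5,5,p)$ \cite{Billerey}, evaluated at a conjugate pair in $\Z[\sqrt{-5}]$. Our last step follows the principle that ramified representations can be told apart by Frobenius traces over extension fields \cite{DD}. A quartic extension ramified at $5$ is also used in \cite[Section 7]{CKV}, there to prove irreducibility. What we add is the observation that the two congruences on $t$, combined with this step at $5$, get around the trivial solution.

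\subsection{Diophantine applications}
The motivation for \eqref{eq:main} comes from work of Laradji, Mignotte and Tzanakis, part of which we recall.

\begin{theorem}[{\cite[Theorem 1.1]{LMT}}]\label{thm:LMT}
Let $q$ be an odd prime, and let $x,y,\alpha$ be positive integers with $\gcd(x,y)=1$ and $5x^2+q^{2\alpha}=y^5$. Then $\gcd(\alpha,30)=1$ and, for some integer $v$,
\[
    x=10v(80v^4-40v^2+1),\qquad y=20v^2+1,\qquad q^\alpha=2000v^4-200v^2+1.
\]
\end{theorem}

They conjecture that a solution exists only if $q$ itself has the form $2000v^4-200v^2+1$. As in \cite{CKV}, Theorem \ref{thm:main} confirms this when $3\nmid v$.

\begin{corollary}\label{cor:LMT}
In Theorem \ref{thm:LMT}, if $v\equiv\pm1\pmod3$ then $\alpha=1$.
\end{corollary}

Theorem \ref{thm:LMT} is used only for this corollary.

\subsection{Organization of the paper}
Section \ref{sec:frey} constructs the Frey curve, and Section \ref{sec:modularity} states the results we need on modular forms. The conductor is computed in Section \ref{sec:conductor} and irreducibility is proved in Section \ref{sec:irred}. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:LMT}.

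\subsection{Notation}
We write $v_\ell$ for the $\ell$-adic valuation and $G_L$ for the absolute Galois group of a field $L$. For an elliptic curve $C/L$, the representation of $G_L$ on $C[p]$ is $\brho_{C,p}$. Suppose that $L$ is a finite extension of $\Q_\ell$ with residue field $\F_\ell$, that $\ell\ne p$, and that $C$ has good reduction $\widetilde C$. Then $\brho_{C,p}$ is unramified, and a Frobenius element $\Frob_L\in G_L$ satisfies
\begin{equation}\label{eq:trace}
    \Tr\brho_{C,p}(\Frob_L)\equiv \ell+1-\#\widetilde C(\F_\ell)\pmod p;
\end{equation}
see \cite[Sections V.2 and VII.4]{Silverman1}.

\section{\texorpdfstring{A Frey elliptic curve over $\Q$}{A Frey elliptic curve over Q}}\label{sec:frey}

Until the end of the proof of Theorem \ref{thm:main}, we suppose that $p\ge7$ is prime and that $(a,b,c)$ is a primitive solution of \eqref{eq:main} with $2\mid a$ and $3\mid b$.

\begin{lemma}\label{lem:descent}
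We have $\gcd(c,30)=1$. Moreover, there are integers $t,u,w$ with $c=uw$, $\gcd(u,w)=1$ and
\begin{equation}\label{eq:pp2}
    w^p+4u^{4p}=5t^2,\qquad t\equiv1\pmod4,\qquad t\equiv-1\pmod3.
\end{equation}
\end{lemma}

\begin{proof}
A prime $\ell$ dividing $b$ and $c$ would satisfy $\ell^2\mid5a^2$, hence $\ell\mid a$. Thus $\gcd(b,c)=1$. A prime dividing $c$ and $5a$ would divide $b$, so $c$ is coprime to $5ab$, which is a multiple of $30$. In particular, $b^5=c^{2p}+5a^2$ is odd.

In $\Z[\sqrt{-5}]$ the elements $c^p\pm a\sqrt{-5}$ have sum $2c^p$ and product $b^5$. These integers are coprime, so the two elements generate coprime ideals, each of which is therefore a fifth power. Since the class number is $2$ and the units are $\pm1$, there are $m,n\in\Z$ with $c^p+a\sqrt{-5}=(m+n\sqrt{-5})^5$. Taking norms and real parts gives
\[
    b=m^2+5n^2,\qquad c^p=mW,\qquad\text{where } W=m^4-50m^2n^2+125n^4.
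\]
As a divisor of $c^p$, the integer $m$ is coprime to $30b$. It is then coprime to $b-m^2=5n^2$, and hence to $W$. Because $p$ is odd, we get $m=u^p$ and $W=w^p$ with $u,w$ coprime and $uw=c$.

Put $t=m^2-5n^2$. Then $W+4m^4=5t^2$, which is the required equation. Since $b$ and $m$ are odd, $n$ is even and $t\equiv1\pmod4$. Since $3\mid b$ and $3\nmid m$, we have $t=2m^2-b\equiv-1\pmod3$.
\end{proof}

We define the Frey curve $E$, and a fixed curve $F$ with which it will be compared, by
\begin{align*}
    E&:\ Y^2=X^3-5tX^2+5u^{4p}X,\\
    F&:\ Y^2=X^3-25X^2+125X.
\end{align*}
A model $Y^2=X^3+AX^2+BX$ has invariants $c_4=16(A^2-3B)$ and $\Delta=16B^2(A^2-4B)$. For $E$, equation \eqref{eq:pp2} gives $A^2-4B=5w^p$. Therefore
\begin{equation}\label{eq:invariants}
\begin{aligned}
    c_4(E)&=80(w^p+u^{4p}), &\qquad \Delta(E)&=2^4\,5^3(u^8w)^p,\\
    c_4(F)&=2^5\,5^3, & \Delta(F)&=2^4\,5^9.
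\end{aligned}
\end{equation}
Note that $\Delta(E)\neq0$, as $uw=c$ is odd.

\section{Modularity}\label{sec:modularity}

Every elliptic curve over $\Q$ of conductor $N$ corresponds to a newform in $S_2(\Gamma_0(N))$ \cite{Wiles,TW,BCDT}. Together with Ribet's level lowering \cite{Ribet90}, this gives the following standard statement (see \cite[Section 15.2]{Cohen}).

\begin{theorem}\label{thm:lowering}
Let $C/\Q$ be an elliptic curve with conductor $N$ and minimal discriminant $\Delta$. Let $p\ge5$ be a prime such that $p^2\nmid N$ and $\brho_{C,p}$ is irreducible. Let $N_p$ be the quotient of $N$ by the product of the primes $\ell$ with $v_\ell(N)=1$ and $p\mid v_\ell(\Delta)$. Then $\brho_{C,p}\simeq\brho_{f,\mathfrak p}$ for some newform $f\in S_2(\Gamma_0(N_p))$ and some prime $\mathfrak p\mid p$ of its coefficient field.
\end{theorem}

The only tabulated data that we use are the following; see \cite[Table 3]{Cremona} and \cite[newspace 200.2.a]{LMFDB}.

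\begin{proposition}\label{prop:table}
There are exactly five newforms in $S_2(\Gamma_0(200))$. All have coefficients in $\Z$, and their coefficients $a_3$ are $-3$, $-2$, $0$, $2$ and $3$.
\end{proposition}

\section{\texorpdfstring{The conductor of $E$}{The conductor of E}}\label{sec:conductor}

\begin{proposition}\label{prop:conductor}
The given models of $E$ and $F$ are minimal. The conductor of $E$ is $200\prod_{\ell\mid c}\ell$, where $\ell$ runs over primes, and the conductor of $F$ is $200$.
\end{proposition}

\begin{proof}
We use \eqref{eq:invariants}. A prime $\ell\mid c$ is at least $7$ and divides exactly one of $u$ and $w$. It divides $\Delta(E)$ but not $c_4(E)$, so $E$ is minimal at $\ell$ with multiplicative reduction. The only other primes dividing either discriminant are $2$ and $5$, where both models are minimal because the valuation of $\Delta$ is less than $12$. At $5$ both curves have additive reduction, since $5\mid c_4$, so the conductor exponent is $2$.

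At $2$, note that both curves have the form $Y^2=X^3+AX^2+BX$ with $A\equiv3$ and $B\equiv1\pmod4$. Replacing $(X,Y)$ by $(X+1,Y+1)$ gives
\[
    Y^2+2Y=X^3+(A+3)X^2+(2A+B+3)X+(A+B).
\]
The Weierstrass coefficients of this model satisfy $a_2\equiv a_4\equiv2$ and $a_6\equiv0\pmod4$. Moreover $b_2=4a_2$ is even, and $b_8=4a_2a_6+4a_2-a_4^2\equiv4\pmod8$. Tate's algorithm \cite[Section IV.9]{Silverman2} therefore stops at Step 4. The reduction has type III, and the conductor exponent is $v_2(\Delta)-1=3$.
\end{proof}

\section{Irreducibility}\label{sec:irred}

An odd conductor exponent at an additive prime gives irreducibility by a known parity argument (compare \cite{DK,Ribet97}).

\begin{proposition}\label{prop:irred}
The representation $\brho_{E,p}$ is irreducible.
\end{proposition}

\begin{proof}
Write $\Sw$ for the Swan conductor at $2$. As $E$ has additive reduction at $2$, its conductor exponent there is $2+\Sw(\brho_{E,p})$; see \cite[Section IV.10]{Silverman2}. Hence $\Sw(\brho_{E,p})=1$.

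Suppose that $\brho_{E,p}$ is reducible, with diagonal characters $\theta$ and $\theta'$. Their product is the mod $p$ cyclotomic character, which is unramified at $2$, so $\Sw(\theta)=\Sw(\theta')$. This number is an integer by the Hasse--Arf theorem. Wild inertia at $2$ is a pro-$2$ group, so it acts semisimply on $E[p]$. Thus $\Sw(\brho_{E,p})=2\Sw(\theta)$ is even, a contradiction.
\end{proof}

\section{\texorpdfstring{On the equation $-5x^2+y^5=z^{2p}$}{On the equation -5x2+y5=z2p}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:invariants} and Propositions \ref{prop:conductor} and \ref{prop:irred}, Theorem \ref{thm:lowering} applies to $E$ with $N_p=200$. So $\brho_{E,p}\simeq\brho_{f,p}$ for one of the five newforms $f$ of Proposition \ref{prop:table}.

We first use the prime $3$. Since $t\equiv-1\pmod3$ and $3\nmid u$, both $E$ and $F$ reduce modulo $3$ to $Y^2=X^3-X^2-X$. The only points of this curve over $\F_3$ are $(0,0)$ and the point at infinity, so its Frobenius trace is $2$. By \eqref{eq:trace}, $a_3(f)\equiv2\pmod p$. But $|a_3(f)-2|\le5<p$, so $a_3(f)=2$. Only one newform of level $200$ has this coefficient, and the newform of $F$ is such a form. Hence $f$ is the newform of $F$, and
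\begin{equation}\label{eq:sametrace}
    \Tr\brho_{E,p}(\sigma)=\Tr\brho_{F,p}(\sigma)\qquad\text{for all }\sigma\in G_\Q.
\end{equation}

We now use the prime $5$. Let $L=\Q_5(\pi)$, where $2\pi^4=5$. This is a totally ramified extension with uniformizer $\pi$ and residue field $\F_5$, and we view $G_L$ as a subgroup of $G_\Q$. Substituting $(X,Y)=(\pi^2x,\pi^3y)$ in $E$ and $(X,Y)=(\pi^6x,\pi^9y)$ in $F$, we obtain the models
\[
    E/L:\ y^2=x^3-2t\pi^2x^2+2u^{4p}x,\qquad F/L:\ y^2=x^3-4\pi^2x^2+8x.
\]
Since $u^4\equiv1\pmod5$, their reductions are the smooth curves
\[
    \widetilde E:\ y^2=x^3+2x,\qquad \widetilde F:\ y^2=x^3+3x.
\]
At $x=1,2,3,4$, the cubic $x^3+2x$ takes the values $3,2,3,2$, which are non-squares in $\F_5$, while $x^3+3x$ takes the values $4,4,1,1$, which are squares. Thus $\#\widetilde E(\F_5)=2$ and $\#\widetilde F(\F_5)=10$. By \eqref{eq:trace}, equation \eqref{eq:sametrace} with $\sigma=\Frob_L$ reads $4\equiv-4\pmod p$, which is false.
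\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LMT}]
By Theorem \ref{thm:LMT}, $x$ is even, and $y=20v^2+1$ is divisible by $3$ because $v^2\equiv1\pmod3$. If $\alpha>1$, then $\alpha$ has a prime factor $p$, necessarily at least $7$. The triple $(x,y,q^{\alpha/p})$ then contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The solution $(0,1,1)$ of \eqref{eq:main} corresponds to $t=u=w=1$ and to the curve $Y^2=X^3-5X^2+5X$, of which $F$ is the quadratic twist by $5$. Its newform is the one with $a_3=-2$. When $3\mid v$ in Theorem \ref{thm:LMT}, we have $t=1-20v^2\equiv1\pmod3$ and this newform survives. The argument therefore does not settle that case of the conjecture of \cite{LMT}.
\end{remark}

\end{document}
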